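# Milton's torque criterion for wire webs, by cutting and splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milton characterized the forces at the vertices of a convex polygon that a web of wires under tension can support. We give a one-page proof that uses only finite sums of 2×2 determinants. It needs no Airy stress function and no linear programming duality. The web it constructs consists of non-crossing sides and diagonals of the polygon.

## 1. The theorem

Let $x_1,\dots,x_n$, $n\ge3$, be the vertices of a convex polygon $P$, numbered clockwise, with indices read modulo $n$. Write $u\wedge v=u_1v_2-u_2v_1$. For distinct vertices $x_a,x_b,x_c$ in clockwise order,
$$\Delta(a,b,c):=(x_c-x_a)\wedge(x_b-x_a)>0 .$$

A *load* $t$ assigns a force $t_k\in\mathbb R^2$ to each $x_k$. It is *balanced* if $\sum t_k=0$ and $\sum x_k\wedge t_k=0$. Its total torque about every point is then zero.

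A *web* is a finite set of nodes in the plane, including the $x_k$, with some pairs joined by straight wires. The extra nodes may lie anywhere, and wires may cross. The web *supports* $t$ if there are numbers $\omega_{pq}=\omega_{qp}\ge0$, zero unless $pq$ is a wire, such that at every node $p$
$$\sum_q\omega_{pq}(p-q)=\begin{cases}t_k&\text{if }p=x_k,\\0&\text{if $p$ is an extra node.}\end{cases}\tag{1}$$
The *density* $\omega_{pq}$ is tension divided by length. Wires of density zero can be deleted, so demanding strictly positive tensions gives the same supportable loads.

An *arc* is a list $x_j,x_{j+1},\dots,x_i$ with $j\le i<j+n$. Its *torque* is taken about its first vertex:
$$T_t(j,i)=\sum_{k=j}^{i}(x_k-x_j)\wedge t_k .$$
Call a load *admissible* if it is balanced and every arc has nonnegative torque.

**Theorem.** *For a balanced load $t$, the following are equivalent.*

- (a) *Some web supports $t$.*
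- (b) *The load $t$ is admissible.*
- (c) *A web of non-crossing sides and diagonals of $P$ supports $t$.*

The equivalence of (a) and (b) is the main theorem of Milton [1, Theorem 1], who writes $u\cdot R_\perp v$ for $u\wedge v$.

## 2. Previous work and what is new

The simplest earlier proof I know is Milton's own [1, §2], which is followed again in [3, §2]. It extends the web by short wires and represents the resulting singular stress field by a piecewise affine Airy function. It computes this function on a ring around $P$ and obtains the inequalities from concavity. Conversely, it reads a web off the creases of the lower envelope of $n$ planes. Both directions rest on the correspondence between webs under tension and concave polyhedral surfaces, which is quoted from the literature.

There is also a route through duality. Bouchitté, Mattei, Milton and Seppecher [2] showed that a load at arbitrary points is supportable exactly when it does nonnegative work on every expansive displacement, and that extra nodes are never needed. Their proof uses Kirszbraun's theorem and Farkas' lemma. An elementary elimination of extra nodes is described in [4, §2]. To obtain Milton's criterion this way, one must still determine generators of the cone of expansive displacements. Rote, Santos and Streinu [5] describe its extreme rays using their polyhedron of pointed pseudo-triangulations.

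**What is new** is, to my knowledge, the following proof of sufficiency. Put as much tension into one side of $P$ as the inequalities allow. One inequality then becomes an equality, and this splits the remaining load into loads on two smaller polygons. *Every inequality needed for the smaller polygons is one of the inequalities for $P$*, so induction applies. The proof introduces no auxiliary points, potentials or surfaces, and uses none of the results above.

Two ingredients have antecedents. The proof of necessity is the classical method of sections, and is the static counterpart of the "clam-shell" displacements of [2, §3.1]. In the Airy picture, Step 1 below would pivot a plane about an edge until it meets a third point, as in gift wrapping [6] and in [3, §3.2]. Statement (c) comes at no extra cost. I claim no priority for it, since it can also be deduced from [2] and [5].

## 3. Proof

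Clearly (c) implies (a).

### (a) implies (b): cut the web

Delete all wires of density zero, and then all isolated extra nodes. An extra node cannot be a corner of the convex hull of the nodes, since its wires would all pull it into one open half-plane, contradicting (1). Hence all nodes lie in $P$.

Take an arc $x_j,\dots,x_i$ with $i>j$, and put the origin at $x_j$. Let $S$ be the set of nodes $p$ with $x_i\wedge p\ge0$. The vertices of $P$ in $S$ are exactly those of the arc. Apply $p\wedge{}$ to (1) and sum over $p\in S$. Wires with both ends in $S$ cancel, leaving
$$T_t(j,i)=\sum_{p\in S,\ q\notin S}\omega_{pq}\;q\wedge p .\tag{2}$$
In each term, either $p=0$, or $q$ lies clockwise from $p$ within the angle of $P$ at the origin. That angle is less than $\pi$, so every term is nonnegative.

### (b) implies (c): split the load

We use induction on $n$.

**Step 1. Tighten one side.** Let $w$ be the load carried by the wire $x_nx_1$ at density 1. Thus $w_1=x_1-x_n$, $w_n=x_n-x_1$, and the other forces vanish.

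An arc containing both or neither of $x_1,x_n$ has zero torque under $w$. So does an arc starting at either of them. The remaining arcs are $x_j,\dots,x_n$ with $1<j<n$, and these have $T_w(j,n)=\Delta(n,1,j)>0$. Put
$$\lambda=\min_{1<j<n}\frac{T_t(j,n)}{\Delta(n,1,j)}\ \ge 0,$$
and let $j=m$ attain the minimum. Then $s=t-\lambda w$ is admissible and $T_s(m,n)=0$.

**Step 2. Split at $x_m$.** The block of forces $s_m,\dots,s_n$ has zero torque about $x_m$. By balance, so does the block $s_1,\dots,s_m$. Either block can therefore be replaced by its sum, applied at $x_m$, without changing its total force or its torque about any point. The two replacements give balanced loads
$$\begin{aligned}
s'&=(s_1,\dots,s_{m-1},\ s_m+\dots+s_n)&&\text{on }P'=x_1\dots x_m,\\
s''&=(s_1+\dots+s_m,\ s_{m+1},\dots,s_n)&&\text{on }P''=x_m\dots x_n.
\end{aligned}$$
Extending them by zero, we have $s=s'+s''$, because $\sum s_k=0$.

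Both loads are admissible. An arc of either piece that avoids $x_m$ is already an arc of $P$, with the same torque. The same holds for an arc of $P''$ starting at $x_m$, since the first force of an arc contributes nothing. In every other arc, expand $x_m$ back into the block it replaced. This gives an arc of $P$ with the same first vertex and the same torque.

**Step 3. Support the pieces.** Each piece has fewer than $n$ vertices. If it has at least three, the induction hypothesis applies.

If a piece has two vertices, balance makes its load that of a single wire with some real density $\mu$. We check that $\mu\ge0$.

- For $P'=x_1x_2$, we have $s_1=\mu(x_1-x_2)$, so
$$0\le T_s(n,n+1)=(x_1-x_n)\wedge s_1=\mu\,\Delta(1,2,n).$$
- For $P''=x_{n-1}x_n$, we have $s_n=\mu(x_n-x_{n-1})$, so by balance
$$0\le T_s(1,n-1)=-(x_n-x_1)\wedge s_n=\mu\,\Delta(1,n-1,n).$$

When $n=3$ both pieces have two vertices, so this also starts the induction.

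The webs on $P'$ and $P''$, together with the side $x_nx_1$ at density $\lambda$, support $s'+s''+\lambda w=t$. No two wires cross, since $P'$ and $P''$ meet only at $x_m$. ∎

## 4. Remarks

These remarks are not needed for the proof.

**Size of the construction.** Being non-crossing, the web has at most $2n-3$ wires. There are $n-2$ splittings, each taking $O(n)$ operations by running sums, so the web is found with $O(n^2)$ arithmetic operations and comparisons. It generally differs from Milton's web. His has no loops but may have extra nodes, while this one has no extra nodes but may have loops.

**Straight angles.** The equivalence of (a) and (b) persists if $P$ is allowed to have vertices of angle $\pi$.

For necessity, list the nodes other than $x_j$ by clockwise angle about $x_j$, starting from the direction of $x_{j+1}$. Break ties so that the vertices keep their order. Let $S$ consist of $x_j$ and this list up to $x_i$. All angles lie in $[0,\pi]$, so the terms of (2) remain nonnegative.

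For sufficiency, minimize in Step 1 only over those $j$ with $\Delta(n,1,j)>0$. Step 2 is unchanged. In Step 3, a piece may now be a collinear chain $x_a,\dots,x_b$ with an admissible load $r$. Its two-vertex arcs give $(x_k-x_a)\wedge r_k\ge0$ for $a<k\le b$. By balance these numbers all vanish, and all the forces act along the chain. They are therefore carried by the segments $x_kx_{k+1}$ with real densities $\mu_k$. As in Step 3,
$$T_s(n,n+k)=\mu_k\,\Delta(k,k+1,n)\ \text{ for }P',\qquad T_s(1,k)=\mu_k\,\Delta(1,k,k+1)\ \text{ for }P''.$$
These determinants are positive because $x_n,x_1,x_m$ are not collinear. Hence $\mu_k\ge0$.

**Scope.** Theorem 2 of [1] concerns a separate problem, the design of a web that supports only a prescribed cone of loads. It is not reproved here. Its proof in [1] allows the generators of the cone to be perturbed, and its generalization in [2] is stated as an approximation result.

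The calculation in (2) shows that some such allowance is necessary. Take a triangle with $x_2=0$ and the admissible load $t=(x_1,\,-x_1-x_3,\,x_3)$. Each force has zero torque about the origin. Cutting along each ray from the origin therefore shows that, in any supporting web, every wire of positive density lies on such a ray. Doubling the densities on the ray through $x_1$ gives the load $(2x_1,\,-2x_1-x_3,\,x_3)$. So no web supports exactly the nonnegative multiples of $t$.
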